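\documentclass[11pt,a4paper,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\tR}{\tau_{\rm R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Quarkonium in a flowing, collisional QCD medium with momentum-dependent relaxation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the complex heavy-quark potential to first order in hydrodynamic gradients in a kinetic theory with an arbitrary momentum-dependent relaxation time. The collision kernel conserves color and governs the viscous background, the screening cloud and the noise alike. The result holds for any ratio of the mean free path to the Debye length. The whole first-order correction is a quadrupole, so it splits $P$-wave states and leaves $S$-wave energies and widths unchanged. It includes the advection of the screening cloud, which dominates for short mean free paths and gives the Coulomb part of the potential an unscreened $1/r$ tail. The momentum dependence of the relaxation time affects $S$-wave widths already at zeroth order. We prove that a constant relaxation time gives the smallest width at fixed color conductivity, and also at fixed $\eta/s$ among nondecreasing relaxation times. This smallest width exceeds the hard thermal loop value. Two-sided bounds on the ground-state width are obtained in closed form. At fixed $\eta/s$, a relaxation time linear in momentum nearly doubles the width in the collision-dominated limit.
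\end{abstract}

\maketitle

\section{Introduction}

Quarkonium suppression at the Relativistic Heavy Ion Collider and the Large Hadron Collider is among the main probes of the Quark-Gluon Plasma (QGP). The plasma screens the force between the heavy quarks~\cite{Matsui,Karsch}, and its fluctuating color fields give their potential an imaginary part~\cite{Laine,Beraudo}. Both effects have to be evaluated in a medium that expands quickly and whose constituents collide frequently.

Most studies of the expansion insert a non-equilibrium distribution function into the collisionless hard-loop self-energy. This has been done for momentum anisotropy~\cite{DGS1,DGS2,BLV,Nopoush,CKM} and for bulk viscosity~\cite{Du,Thakur2}. A shear-induced quadrupolar screening mass was recently applied to spin alignment by Yu and Lin~\cite{YuLin}. Collisions have been included through the Bhatnagar--Gross--Krook (BGK) kernel~\cite{CFPT}. With this kernel, Debnath, Thakur and Haque obtained the complex potential of an anisotropic plasma and found that collisions enhance its imaginary part~\cite{DTH}. Haque computed the resulting spectrum~\cite{Haque}. In these two works the collision rate is independent of momentum, and the anisotropic background is prescribed, homogeneous and at rest.

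In QCD the relaxation time $\tR$ depends on the particle momentum $k$~\cite{Dusling}. This dependence can be reconciled with the conservation laws~\cite{Rocha}, for instance in the extended relaxation time approximation (ERTA)~\cite{Dash}. Singh, Bhadury, Ghosh and Kurian applied the ERTA to quarkonium~\cite{SBGK}. They computed a shear correction to the Debye mass for $\tR\propto k^\ell$ and used it in the equilibrium form of the potential. They reported first-order changes of the $J/\psi$ binding energy and width that grow with $\ell$. Their self-energy is collisionless, although their parameters give a mean free path shorter than the Debye length. It is also evaluated for one direction of the gluon momentum only.

In the present work, we use a single kinetic equation for the background, the response and the fluctuations, and solve it to first order in gradients for arbitrary $\tR(k)$. The main result is the permittivity in Eq.~\eqref{main}. It contains the first-order shear results of the collisionless theory and the isotropic BGK result as limits. It also contains terms due to the flow itself, which no homogeneous background can produce and which dominate at short mean free path. We then prove sharp inequalities for the thermal width, Eqs.~\eqref{bounds} and \eqref{order}, that hold for every state. To our knowledge, neither the general potential nor these inequalities have been obtained before.

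The paper proceeds as follows. Section~\ref{II} introduces the kinetic theory and derives the potential. Section~\ref{III} discusses its limits, the bounds on the width and the shear-induced splitting. Section~\ref{IV} gives a summary and an outlook. The appendices contain the noise calculation, the proofs of the bounds and the required integrals.

\textit{Notations and conventions}: The metric is $\mathrm{diag}(1,-1,-1,-1)$. Partons are massless, with four-momentum $K^\mu=k(1,\mathbf v)$, and the coupling $g_s$ is fixed. We write $\tilde f=1\pm f$, with the upper sign for gluons. For a symmetric traceless tensor, $S_{pp}=S_{ij}\hat p_i\hat p_j$, and similarly for $S_{vv}$ and $S_{rr}$. The dimensionless separation is $x=m_Dr$.

\section{Formalism}\label{II}

\subsection{Quarkonium potential in a flowing medium}

We place a static pair at $\pm\mathbf r/2$, in the frame where the fluid at the origin is momentarily at rest. As in Refs.~\cite{Thakur1,Thakur2,SBGK}, the potential is the Cornell potential divided by the permittivity,
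\begin{equation}\label{V}
V(\mathbf r)=-\int\!\frac{d^3p}{(2\pi)^3}\left(e^{i\mathbf p\cdot\mathbf r}-1\right)\frac{\cU(p)}{p^2}\,\epsilon^{-1}(\mathbf p),
\qquad \cU(p)=4\pi\alpha+\frac{8\pi\sigma}{p^2}.
\end{equation}
Here $\alpha=C_F\alpha_s$ and $\sigma$ is the string tension. The string term is a phenomenological prescription, and $\sigma=0$ gives one-gluon exchange.

The permittivity is $\epsilon^{-1}=p^2\bar D_{11}$, where $\bar D_{11}$ is the static time-ordered propagator of $A^0$ in Coulomb gauge. In an evolving medium, ``static'' means integrated over the relative time at fixed mean time. In terms of retarded and symmetric parts,
\begin{equation}\label{D11}
\bar D_{11}=\tfrac12\left(G+G^{\mathsf T}\right)-iN,\qquad
N(\mathbf x,\mathbf y)=\int ds\,\overline{A^0(s/2,\mathbf x)\,A^0(-s/2,\mathbf y)} .
\end{equation}
The kernel $G(\mathbf x,\mathbf y)$ is the field at $\mathbf x$ of a unit static charge at $\mathbf y$. The transpose exchanges $\mathbf x$ and $\mathbf y$, and the bar denotes the noise average. In a shear flow $G$ is neither symmetric nor translation invariant, but we will find that $\bar D_{11}$ is both at first order.

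\subsection{Color transport within the ERTA}

Let $f_0$ be the Bose or Fermi function of $U\cdot K/T$, where $U^\mu\simeq(1,\mathbf u)$ is the fluid velocity, and let $w=f_0\tilde f_0/T=-f_0'$. We define
\begin{equation}
\int_k\equiv\sum_{g,q}C_{g,q}\int\!\frac{d^3k}{(2\pi)^3},\qquad
m_D^2=g_s^2\int_kw,\qquad
\av{X}=\frac{g_s^2}{m_D^2}\int_kw\,X ,
\end{equation}
with $C_g=2N_c$ and $C_q=2N_f$. Thus $m_D^2=g_s^2T^2(2N_c+N_f)/6$.

The relaxation time is $1/T$ times a smooth positive function of $U\cdot K/T$, which may depend on the species. We assume that $\tR$ and $k\tR'$ are bounded near $k=0$ and grow at most like a power. We write $\nu=1/\tR$ and $\ell=k\tR'/\tR$. The parametrization of Ref.~\cite{SBGK} is the case of constant $\ell$,
\begin{equation}\label{power}
\tR=t_{\rm R}\,(U\cdot K/T)^\ell .
\end{equation}
For a massless plasma without net charge, the first-order ERTA background in the local rest frame is~\cite{Dash}
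\begin{equation}\label{df}
f=f_0+\delta f,\qquad \delta f=-k\,\tR\,w\,S_{vv},\qquad
S_{ij}=\tfrac12(\partial_iu_j+\partial_ju_i)-\tfrac13\theta\,\delta_{ij},
\end{equation}
where $\theta=\nabla\cdot\mathbf u$.

At linear order the color channels decouple, so we drop the color index. A colored perturbation $F$ carries the charge density $\rho=g_s\int_kF$ and obeys
\begin{equation}\label{BL}
(\partial_t+\mathbf v\cdot\nabla)F+g_s(\mathbf E+\mathbf v\times\mathbf B)\cdot\partial_{\mathbf k}f
=-\tilde\nu\,(F-\mu\,w)+\xi,\qquad \tilde\nu=\frac{U\cdot K}{k\,\tR}.
\end{equation}
This is the ERTA kernel linearized in a color chemical potential $\mu$. As for the other equilibrium parameters of the ERTA, $\mu$ is fixed by conservation: the right-hand side must vanish under $\int_k$ at every point.

The term $\xi$ is the Boltzmann--Langevin noise~\cite{Kogan,Bixon,Litim}. The relaxation term $\tilde\nu(f-f_0)$ is the difference of a loss rate $\tilde\nu f\tilde f_0$ and a gain rate $\tilde\nu f_0\tilde f$. The noise strength is their sum,
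\begin{equation}\label{noise}
\overline{\xi(X,\mathbf k)\,\xi(X',\mathbf k')}=\tilde\nu\,\big(f\tilde f_0+f_0\tilde f\big)\,\delta^4(X-X')\,\delta_{kk'},
\end{equation}
where $\delta_{kk'}$ is the delta function of $\int_k$. Equations~\eqref{BL} and \eqref{noise}, together with the Maxwell equations, define the model. The gradient expansion is the only further approximation.

\subsection{Gluon self-energy with collisions}

We first consider a medium at rest. Without fields and noise, Eq.~\eqref{BL} reads $(\partial_t+L_0)F=0$, with
\begin{equation}
L_0F=\mathbf v\cdot\nabla F+\nu\left(F-w\,\frac{\int_k\nu F}{\int_k\nu w}\right).
\end{equation}
In a longitudinal field we put $F=-g_swA^0+F_1$, which gives $(\partial_t+L_0)F_1=g_sw\,\partial_tA^0$. For a plane wave the solution is $F_1=-i\omega g_sA^0w\,\psi_\omega$, where
\begin{equation}
\psi_\omega=\frac{1+c\,\nu}{\nu-i\omega+i\mathbf p\cdot\mathbf v},\qquad \av{\nu\,(\psi_\omega-c)}=0 .
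\end{equation}
The second equation determines $c$. The longitudinal self-energy $\Pi_R^L=\rho/A^0$ is therefore
\begin{equation}\label{Pi}
\Pi^L_R(\omega,p)=-m_D^2\left[1+i\omega\left(\av{\mathcal B}+\frac{\av{\nu \mathcal B}^2}{\av{\nu(1-\nu \mathcal B)}}\right)\right],\qquad
\mathcal B=\frac1p\arctan\frac{p}{\nu-i\omega}.
\end{equation}
This is Mermin's construction~\cite{Mermin} with a momentum-dependent rate. Related correlators were studied in Refs.~\cite{KW,Brants}. Collisions do not change the static screening mass.

At $\omega=0$ we set $y=p\tR$ and $z=\hat{\mathbf p}\cdot\mathbf v$, so that $\psi\equiv\psi_0=(\tR+c)/(1+iyz)$. We need three angular averages, in which $P_2$ is the Legendre polynomial:
\begin{subequations}\label{ang}
\begin{align}
a_0&=\int_{-1}^1\frac{dz}{2}\,\frac{1}{1+iyz}=\frac{\arctan y}{y},\\
a_2&=\int_{-1}^1\frac{dz}{2}\,\frac{P_2(z)}{1+iyz}=\frac{3(1-a_0)}{2y^2}-\frac{a_0}{2},\\
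b_2&=\int_{-1}^1\frac{dz}{2}\,\frac{P_2(z)}{(1+iyz)^2}=\frac{1}{1+y^2}-\frac{3(1-a_0)}{y^2}.
\end{align}
\end{subequations}
In terms of these,\footnote{For $\ell\geq1$ the gluon contribution to $\av{\nu}$ diverges at small $k$. Intermediate steps are then understood with $\tR\to\tR+\delta$. All final expressions have finite limits as $\delta\to0$.}
\begin{equation}\label{T}
c=\frac{\av{a_0}}{\av{(1-a_0)/\tR}},\qquad
\cT(p)\equiv\av{\psi}=\av{\tR a_0}+\frac{\av{a_0}^2}{\av{(1-a_0)/\tR}} .
\end{equation}
The quantity $\cT(p)$ is the lifetime of a color density wave in the absence of fields. We will repeatedly use
\begin{equation}\label{adj}
L_0^{-1}w=w\,\psi,\qquad \int_kL_0^{-1}Q=\int_k\psi\,Q ,
\end{equation}
valid for any source $Q(\mathbf k)e^{i\mathbf p\cdot\mathbf x}$. The second identity follows on multiplying $L_0F=Q$ by $\psi$ and integrating over $\mathbf k$.

\subsection{Screening and fluctuations at first order in gradients}

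The independent first-order gradients are the expansion rate, the acceleration, the vorticity and the shear. Temperature gradients are eliminated by the ideal equations of motion. By linearity, each can be treated separately.

Transverse gauge fields do not contribute at this order. Their mixing with $A^0$ is of first order, both in the response and in the noise, and at least two such factors are needed in $\bar D_{11}$.

\subsubsection{Expansion, acceleration and vorticity}

The potential is even in $\mathbf r$, because $\bar D_{11}$ is symmetric. A scalar that is linear in a vector and depends otherwise only on $\mathbf r$ is odd in $\mathbf r$. Acceleration and vorticity therefore drop out.

For pure expansion we have $\mathbf u=H\mathbf x$ and $T=T_0(1-Ht)$, with $H=\theta/3$. The coordinates
\begin{equation}
t'=t-\tfrac12H(t^2+\mathbf x^2),\qquad \mathbf x'=(1-Ht)\,\mathbf x
\end{equation}
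satisfy $dt'^2-d\mathbf x'^2=(1-2Ht)(dt^2-d\mathbf x^2)$ to first order. The fluid is at rest at fixed $\mathbf x'$. The model is conformally covariant, since $T\tR$ depends only on $U\cdot K/T$. The expanding state is thus the image of equilibrium at temperature $T_0$.

The field transforms as $A_0=(1-Ht)A_0'-Hx^iA_i'$. In Coulomb gauge the equilibrium fields $A_0'$ and $A_i'$ are uncorrelated. Hence the propagator between $(s/2,\mathbf x)$ and $(-s/2,\mathbf y)$ is
\begin{equation}
D_{11}^{\rm eq}\Big(s-\tfrac12H(\mathbf x^2-\mathbf y^2),\ \mathbf x-\mathbf y-\tfrac12Hs\,(\mathbf x+\mathbf y)\Big)+O(H^2).
\end{equation}
On integration over $s$, the shift of the time argument drops out. The shift of the spatial argument gives an integrand that is odd in $s$. The $O(H)$ gauge transformation that restores Coulomb gauge adds the time derivative of a stationary correlator, which also integrates to zero. Thus there is no term linear in $\theta$. Isotropic expansion enters only through the instantaneous temperature.

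\subsubsection{Response in a shear flow}

The flow $u_i=S_{ij}x_j$ is stationary and isothermal at first order. We change to the local rest-frame momentum $\mathbf k-k\mathbf u(\mathbf x)$, which we again call $\mathbf k$. In these variables $K^\mu/(U\cdot K)=(1+\mathbf u\cdot\mathbf v,\ \mathbf v+\mathbf u)$. The stationary, noise-averaged form of Eq.~\eqref{BL} becomes
\begin{equation}\label{comov}
\Big(L_0+\mathbf u\cdot\nabla-S_{ij}k_j\partial_{k_i}\Big)F
=-g_sw\,\mathbf v\cdot\nabla A^0+g_s\nabla A^0\cdot\partial_{\mathbf k}\delta f+(1+\mathbf u\cdot\mathbf v)J,
\end{equation}
and $\rho=g_s\int_k(1+\mathbf u\cdot\mathbf v)F$. The injection rate $J$ is needed only in Appendix~\ref{A} and is zero here.

The zeroth-order solution is $F_0=-g_swA^0$. The correction satisfies
\begin{equation}\label{F1}
L_0F_1=g_s\left[w\,\mathbf u\cdot\nabla A^0-kw'S_{vv}A^0+\nabla A^0\cdot\partial_{\mathbf k}\delta f\right].
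\end{equation}
Only the last source would be present in a homogeneous anisotropic plasma. The first is the advection of the screening cloud, and the second is the viscous distortion of the cloud's own momentum distribution.

With Eq.~\eqref{df}, the last two sources combine in Fourier space into
\begin{equation}
-g_sA^0\Big\{kw'S_{vv}(1+iyz)+i\tR w\big[(\ell-1)\,\mathbf p\cdot\mathbf v\,S_{vv}+2p_iS_{ij}v_j\big]\Big\}.
\end{equation}
We now apply Eq.~\eqref{adj}. The term with $w'$ averages to zero, because $\psi\,(1+iyz)$ is isotropic. Averaging around $\hat{\mathbf p}$ replaces $S_{vv}$ by $S_{pp}P_2(z)$ and $p_iS_{ij}v_j$ by $pzS_{pp}$. The induced charge is then
\begin{equation}\label{rho}
\rho=-m_D^2\left[1+S_{pp}R(p)-\cT(p)\,\mathbf u\cdot\nabla\right]A^0,
\end{equation}
where $\mathbf p=-i\nabla$ is an operator and
\begin{equation}\label{R}
R(p)=\av{(\tR+c)\left[2(1-a_0)+(1-\ell)\,a_2\right]} .
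\end{equation}
With $G_0=1/(p^2+m_D^2)$, Gauss's law gives
\begin{equation}\label{G}
G=G_0-m_D^2G_0^2\,S_{pp}R+m_D^2\,G_0\cT\,(\mathbf u\cdot\nabla)\,G_0 .
\end{equation}
The operator $\mathbf u\cdot\nabla$ is antisymmetric. For any function $\varphi(p)$ it obeys
\begin{equation}\label{comm}
[\varphi(p),\mathbf u\cdot\nabla]=S_{pp}\,p\,\varphi'(p).
\end{equation}
The symmetric part of the last term in Eq.~\eqref{G} is therefore $\tfrac12m_D^2G_0^2S_{pp}\,p\,\cT'$, which is translation invariant.

\subsubsection{Fluctuations and the permittivity}

Let $\Sigma$ be the zero-frequency correlator of the charge density that the noise generates in the absence of fields. By linearity, $N=G\Sigma G^{\mathsf T}$. We show in Appendix~\ref{A} that
\begin{align}
\Sigma&=2Tm_D^2\left[\cT+S_{pp}Z\right],\label{Sigma}\\
Z(p)&=-\tfrac12\av{h\,(\tR+c)\left[(\tR+c)\,b_2+2\tR a_2\right]},\qquad h=\frac kT\,(1\pm2f_0).\label{Z}
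\end{align}
The advection term of Eq.~\eqref{G} and its transpose contribute
\begin{equation}
2Tm_D^4\,G_0\cT\,[\mathbf u\cdot\nabla,G_0]\,G_0\cT=4Tm_D^4\,p^2G_0^4\,\cT^2S_{pp}
\end{equation}
to $N$. Collecting all terms in Eq.~\eqref{D11}, we arrive at
\begin{equation}\label{main}
\boxed{\;\epsilon^{-1}(\mathbf p)=\frac{p^2}{p^2+m_D^2}-\frac{m_D^2\,p^2}{(p^2+m_D^2)^2}\Big[2iT\,\cT+S_{pp}\big(\Lambda+2iT\,\Xi\big)\Big]\;}
\end{equation}
with
\begin{equation}\label{LX}
\Lambda=R-\frac p2\,\cT',\qquad
\Xi=Z-\frac{2m_D^2\,\cT R}{p^2+m_D^2}+\frac{2m_D^2\,p^2\,\cT^2}{(p^2+m_D^2)^2}.
\end{equation}
The functions $\cT$, $R$ and $Z$ are built from one-dimensional thermal integrals of the elementary functions~\eqref{ang}. Equation~\eqref{main} includes every term of first order in gradients and is exact in $p\tR$.

\subsection{In-medium properties of quarkonium states}

Performing the angular integral in Eq.~\eqref{V} first, we obtain $V=V_0(r)+S_{rr}V_2(r)$, where
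\begin{subequations}\label{V02}
\begin{align}
{\rm Re}\,V_0&=-\alpha m_D\left(1+\frac{e^{-x}}{x}\right)+\frac{2\sigma}{m_D}\left(1-\frac{1-e^{-x}}{x}\right),\\
{\rm Im}\,V_0&=-\frac{Tm_D^2}{\pi^2}\int_0^\infty\!dp\,p^2\,\cU\,G_0^2\,\big[1-j_0(pr)\big]\,\cT,\label{ImV0}\\
V_2&=-\frac{m_D^2}{2\pi^2}\int_0^\infty\!dp\,p^2\,\cU\,G_0^2\,j_2(pr)\,\big[\Lambda+2iT\,\Xi\big],\label{V2}
\end{align}
\end{subequations}
and $j_n$ are spherical Bessel functions. Following Ref.~\cite{SBGK}, we use eigenstates $\Psi$ of the real potential and define the width as $\Gamma=-\int d^3r\,|\Psi|^2\,{\rm Im}\,V$. At zeroth order, these states and their binding energies are independent of $\tR$.

The angular average of $S_{rr}$ vanishes. Consequently, the energy and width of a nondegenerate $S$-wave state have no correction of first order in gradients, for any flow and any $\tR(k)$.

For Bjorken flow at proper time $\tau$, we have $S_{ij}={\rm diag}(-1,-1,2)/(3\tau)$. Neglecting spin forces, a level with orbital quantum numbers $(L,M)$ along the beam is shifted by
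\begin{equation}\label{split}
\delta E-i\,\delta\Gamma=\frac{2}{3\tau}\,\frac{L(L+1)-3M^2}{(2L-1)(2L+3)}\int d^3r\,|\Psi|^2\,V_2(r).
\end{equation}

\section{Results and discussions}\label{III}

It is convenient to introduce the mean relaxation time, the color diffusion constant and the color conductivity,
\begin{equation}
\bar\tau=\av{\tR},\qquad D=\bar\tau/3,\qquad \sigma_c=Dm_D^2 .
\end{equation}

\subsection{Comparison with earlier results}

For a constant relaxation time, Eq.~\eqref{T} reduces to
\begin{equation}\label{TRTA}
\cT_{\rm RTA}(p;\tR)=\frac{\tR\arctan(p\tR)}{p\tR-\arctan(p\tR)} .
\end{equation}
At $S_{ij}=0$ this reproduces the isotropic BGK result of Refs.~\cite{DTH,Haque}.

In the collisionless limit $p\tR\gg1$ with constant $\ell$, we use $\av{h\tR}=(3+\ell)\bar\tau$ and find
\begin{equation}\label{free}
\cT\to\frac{\pi}{2p},\qquad \Lambda\to2\bar\tau,\qquad
\frac{\Xi}{\cT}\to\bar\tau\left[\frac{3+\ell}{2}-\frac{4m_D^2}{p^2+m_D^2}\right].
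\end{equation}
The first relation gives the hard thermal loop (HTL) potential~\cite{Laine}. For $\ell=0$ and Bjorken flow, the other two give the quadrupole terms of Refs.~\cite{DGS1,DGS2}, with anisotropy parameter $2\tR/\tau$.

In this limit the screening mass in Bjorken flow is shifted by
\begin{equation}\label{dm}
\delta m_D^2=\frac{4\bar\tau}{3\tau}\,m_D^2\,P_2(\cos\theta_p),
\end{equation}
where $\theta_p$ is the angle between $\mathbf p$ and the beam. At $\theta_p=0$, Eq.~\eqref{dm} coincides with the Debye mass correction of Ref.~\cite{SBGK} for every $\ell$; see Eq.~\eqref{moments}. That calculation identifies the angle between $\mathbf k$ and the beam with the angle between $\mathbf k$ and $\mathbf p$. This holds only at $\theta_p=0$ or $\pi$. The correction has the opposite sign in the transverse plane and averages to zero. The first-order shift of the $J/\psi$ screening mass used there is therefore absent.

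\subsection{Bounds on the thermal width}

The momentum dependence of $\tR$ does affect $S$-wave states, through the lifetime $\cT$. We prove in Appendix~\ref{B} that, for every $p>0$ and every $\tR(k)$,
\begin{equation}\label{bounds}
\max\left\{\frac{\pi}{2p},\frac{1}{Dp^2}\right\}<\cT_{\rm RTA}(p;\bar\tau)\leq\cT(p)\leq\frac{1}{Dp^2}+\tau_2,
\end{equation}
where
\begin{equation}
\tau_2=\bar\tau-\frac{2\av{\tR^2}}{\bar\tau}+\frac{9\av{\tR^3}}{5\bar\tau^2}.
\end{equation}
The middle inequality is an equality only for constant $\tR$. The weight multiplying $\cT$ in Eq.~\eqref{ImV0} is nonnegative. The inequalities therefore carry over to $-{\rm Im}\,V_0$ at every distance and to the zeroth-order width of every state. In particular, at fixed $T$, $m_D$ and $\sigma_c$, the width is smallest for a constant relaxation time.

Phenomenology usually fixes the ratio of shear viscosity to entropy density instead. Let $\tau_\eta=5\eta/(sT)$ be the constant relaxation time that gives the same $\eta/s$. Suppose that $\tR(k)$ is nondecreasing and common to quarks and gluons, as in Eq.~\eqref{power} with $\ell\geq0$. Then $\bar\tau\leq\tau_\eta$, as shown in Appendix~\ref{B}. Since $\cT_{\rm RTA}$ decreases with the relaxation time, we obtain
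\begin{equation}\label{order}
\Gamma_{\rm HTL}<\Gamma_{\rm RTA}(\eta/s)\leq\Gamma_{\rm ERTA}(\eta/s),
\end{equation}
again with equality only for constant $\tR$. The reason is that viscosity is dominated by harder partons than color transport is. At fixed $\eta/s$, a growing $\tR(k)$ slows color diffusion, so the fluctuating fields stay correlated for longer.

For the ground state $\Psi\propto e^{-r/r_B}$ and $b=2/r_B$, the outer bounds can be integrated in closed form (Appendix~\ref{C}). They give $\Gamma_D<\Gamma_{1s}\leq\Gamma_D+\Delta\Gamma$, with
\begin{subequations}\label{G1s}
\begin{align}
\Gamma_D&=\frac{T}{D(m_D+b)^3}\left[\alpha m_D(m_D+2b)+\frac{2\sigma\,(3m_D^2+6m_Db+2b^2)}{m_Db}\right],\\
\Delta\Gamma&=\frac{T\tau_2\,m_D}{(m_D+b)^3}\Big[\alpha m_D(m_D^2+3m_Db+3b^2)+2\sigma(m_D+2b)\Big].
\end{align}
\end{subequations}
The relative gap between the bounds is of order $t_{\rm R}^2$. As $t_{\rm R}\to0$ they coincide, and $\Gamma_{\rm ERTA}/\Gamma_{\rm RTA}\to\tau_\eta/\bar\tau$ at fixed $\eta/s$. The bound $\Gamma_{1s}\geq\Gamma_D$ also holds beyond the ERTA, for the general class of linear collision operators specified in Appendix~\ref{B}.

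In the same way, the large-distance value of the Coulomb part satisfies
\begin{equation}\label{plateau}
\frac{3}{m_D\bar\tau}<\frac{-{\rm Im}\,V_0(\infty)}{\alpha T}\leq\frac{3}{m_D\bar\tau}+m_D\tau_2\qquad(\sigma=0).
\end{equation}
The HTL value of this ratio is one.

\begin{table}[ht]
\caption{Values of the closed-form moments~\eqref{moments} for $N_c=N_f=3$. The last column is the interval~\eqref{plateau} for $m_D=2.4\,T$ and the choice $t_{\rm R}=0.125/T$ of Ref.~\cite{SBGK}.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\ell$ & $\bar\tau/t_{\rm R}$ & $\tau_\eta/\bar\tau$ & $\tau_2/\bar\tau$ & $-{\rm Im}\,V_0(\infty)/(\alpha T)$\\ \hline
$0$ & $1$ & $1$ & $0.8$ & $10.00$ to $10.24$\\
$1/2$ & $1.487$ & $1.468$ & $1.336$ & $6.72$ to $7.32$\\
$1$ & $2.558$ & $1.962$ & $3.238$ & $3.90$ to $6.40$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} illustrates the size of these effects. For the relaxation time of Ref.~\cite{SBGK}, the large-distance imaginary part is roughly four to ten times the HTL value. At fixed $t_{\rm R}$ and $T$ it decreases from $\ell=0$ to $1/2$ to $1$, since the three intervals are disjoint. At fixed $\eta/s$ the trend is opposite. In the collision-dominated limit the width then rises by $47\%$ for $\ell=1/2$ and by $96\%$ for $\ell=1$.

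\subsection{Long-range tail and level splitting}

As $p\to0$, the function $R$ stays finite while $\cT\simeq1/(Dp^2)$. Hence $p^2\Lambda\to1/D$. Using $\int_0^\infty j_2(z)\,dz=\pi/4$ in Eq.~\eqref{V2}, we find for every $\tR(k)$
\begin{equation}\label{tail}
S_{rr}\,{\rm Re}\,V_2\simeq-\frac{\alpha\,S_{rr}}{2\sigma_c\,r}\qquad(\sigma=0,\ \ r\gg m_D^{-1},\ \bar\tau).
\end{equation}
In contrast, the collisionless quadrupole~\eqref{free} falls off as $1/r^3$.

The tail has a simple interpretation. At each quark the fluid moves with velocity $u_i=\pm S_{ij}r_j/2$ and displaces the screening cloud by $\mathbf u/\sigma_c$. The resulting dipole has a $1/r^2$ potential, and its moment grows linearly with $r$. This reproduces Eq.~\eqref{tail}, including the coefficient. The inverse-square wake of a slow charge in a collisional plasma is known~\cite{Stenflo}, as is the distortion of screening clouds by flow in electrolytes~\cite{Russel,Adar}.

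In the collision-dominated limit $t_{\rm R}\to0$, advection dominates at all distances. There $R=O(t_{\rm R})$ and $Z=O(1)$, so that $\Lambda\to1/(Dp^2)$ and $\Xi\to2m_D^2G_0^2/(D^2p^2)$. The quadrupole takes the closed form
\begin{equation}\label{V2diff}
V_2=-\frac{1}{2\sigma_cr}\left[\mathcal G_2(x)+\frac{4iT}{\sigma_c}\,\mathcal G_4(x)\right],\qquad
\mathcal G_n=\alpha g_n+\frac{2\sigma}{m_D^2}\Bigg(\frac{x^2}{4}-\sum_{j=1}^ng_j\Bigg).
\end{equation}
The elementary functions $g_n$ are given in Appendix~\ref{C}, where we also show that $\mathcal G_n>0$. By Eq.~\eqref{split}, the $P$-wave state with $M=0$ is lowered and broadened. The states with $M=\pm1$ are raised and narrowed by half as much.

The real splitting in this limit is proportional to $1/\bar\tau$, whereas the collisionless formula makes it proportional to $\bar\tau$. The two expressions for $\Lambda$ differ by the factor $3/(2p^2\bar\tau^2)$. This is about $17$ at $p=m_D$ for the first row of Table~\ref{tab}. At short mean free path, a calculation based on $\delta f$ alone thus misses the leading effect of shear.

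\subsection{Range of validity}

The first-order terms are small corrections when $|S|\bar\tau\ll1$, $|S|r\ll1$ and $|S|\max(1,x)\ll\sigma_c$. The last condition is specific to the collisional regime. It fails at $\tau=0.6$~fm/$c$ for the parameters of Ref.~\cite{SBGK}, where higher orders are needed. At those orders the magnetic sector and the Weibel instability enter~\cite{Nopoush,DTH}, and we make no statement about them.

A static potential also presupposes that the cloud relaxes faster than the bound state evolves. For short mean free paths the relaxation rate is $D(p^2+m_D^2)$, which need not exceed the level spacing. Table~\ref{tab} therefore characterizes the static potential and is not a prediction for measured widths. The antisymmetric part of Eq.~\eqref{G} is a drag force and does not enter this potential.

Finally, color relaxes faster than momentum in weakly coupled QCD~\cite{Selikhov,Bodeker}. In that case the zeroth-order results apply with the color relaxation time in place of $\tR$. A shorter time lowers $\bar\tau$, so the lower bound~\eqref{order} remains valid.

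\section{Summary and outlook}\label{IV}

We have obtained the complex heavy-quark potential of a flowing, collisional plasma to first order in gradients, for an arbitrary momentum-dependent relaxation time. Expansion, acceleration and vorticity do not contribute. Shear produces a complex quadrupole, which splits states with $L\geq1$ and leaves $S$-wave levels unchanged. At short mean free path this quadrupole is dominated by the advection of the screening cloud and scales inversely with the color conductivity.

For $S$-wave states, the relaxation time enters through the lifetime of color fluctuations. We proved that collisions of the ERTA type always increase the width above its HTL value. We also proved that a constant relaxation time minimizes the width at fixed color conductivity, and at fixed $\eta/s$ among nondecreasing relaxation times.

Two extensions are natural. The frequency-dependent self-energy~\eqref{Pi} can be used in an open quantum system treatment, which would also include the drag force. A non-conformal equation of state would allow a scalar first-order term, and hence a viscous shift of the $J/\psi$ and $\Upsilon$.

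\appendix

\section{Color fluctuations in a shear flow}\label{A}

We first find the equal-time correlator, using laboratory variables. Define the projector $\cQ F=F-\tilde\nu w\int_kF/\!\int_k\tilde\nu w$. After $\mu$ is eliminated, Eq.~\eqref{BL} without fields reads
\begin{equation}
(\partial_t+L)F=\cQ\xi,\qquad L=\mathbf v\cdot\nabla+\cQ\tilde\nu .
\end{equation}
To first order, $f\tilde f=Tw+\beta$ and $f\tilde f_0+f_0\tilde f=2Tw+\beta$, where
\begin{equation}
\beta=(1\pm2f_0)\,\delta f=-Tw\,h\,\tR S_{vv}.
\end{equation}
Here we used $kw'=-hw$. A stationary covariance $\mathcal C$ must satisfy
\begin{equation}\label{lyap}
L\,\mathcal C+\mathcal C\,L^{\mathsf T}=\cQ\,\tilde\nu\,(2Tw+\beta)\,\cQ^{\mathsf T},
\end{equation}
where the transpose now acts on both position and momentum.

We verify that $\mathcal C=f\tilde f\,\delta^3(\mathbf x-\mathbf x')\delta_{kk'}$ solves this equation. The kernel $\cQ\tilde\nu w$ is symmetric and equals $\cQ\tilde\nu w\cQ^{\mathsf T}$, so the collision terms containing $Tw$ cancel. The background Boltzmann equation gives $\mathbf v\cdot\nabla(Tw)=-\nu\beta$. The difference between the two sides of Eq.~\eqref{lyap} is then
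\begin{equation}
-\nu\beta+\cQ\nu\beta+\nu\beta\cQ^{\mathsf T}-\cQ\nu\beta\cQ^{\mathsf T}=-(1-\cQ)\,\nu\beta\,(1-\cQ)^{\mathsf T}.
\end{equation}
This is proportional to $\int_k\nu\beta$, which vanishes by angular integration.

By Eq.~\eqref{lyap}, the zero-frequency correlator of $F$ is $L^{-1}\mathcal C+\mathcal CL^{-\mathsf T}$. Hence $\Sigma=\mathcal M+\mathcal M^{\mathsf T}$, where $\mathcal M\chi$ is the stationary charge density produced by the injection rate $J=g_sf\tilde f\,\chi(\mathbf x)$.

We compute $\mathcal M$ from Eq.~\eqref{comov} with $A^0=0$. The zeroth-order solution is $F_0=g_sTw\psi\chi$. One iteration, together with Eq.~\eqref{adj}, gives
\begin{align}\label{M}
\frac{\mathcal M}{Tm_D^2}={}&\cT+\av{(\mathbf u\cdot\mathbf v)\,\psi}+\av{\psi\,(\mathbf u\cdot\mathbf v)}-\av{\psi\,(\mathbf u\cdot\nabla)\,\psi}\nonumber\\
&+\av{\frac{\psi}{w}\,S_{ij}k_j\partial_{k_i}(w\psi)}-\av{h\,\tR S_{vv}\psi}.
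\end{align}
Transposition in position space reverses the order of operators and sends $\psi(\mathbf p,\mathbf v)$ to $\psi(-\mathbf p,\mathbf v)=\psi(\mathbf p,-\mathbf v)$. After the change of variable $\mathbf v\to-\mathbf v$, the sum of the three terms containing $\mathbf u$ is seen to be antisymmetric. It therefore drops out of $\Sigma$.

Since $S_{ij}$ is traceless, integration by parts turns the fifth term into $-\tfrac12\av{hS_{vv}\psi^2}$. The remaining terms are even in $\mathbf p$, and so
\begin{equation}
\Sigma=Tm_D^2\Big[2\cT-S_{pp}\av{h\,P_2(z)\,(\psi^2+2\tR\psi)}\Big].
\end{equation}
With Eq.~\eqref{ang}, this gives Eqs.~\eqref{Sigma} and \eqref{Z}. At $S_{ij}=0$ it agrees with the fluctuation-dissipation relation for the self-energy~\eqref{Pi}.

\section{Proof of the bounds}\label{B}

Maximizing a quadratic function of a real variable $\gamma$ shows that Eq.~\eqref{T} is equivalent to
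\begin{equation}\label{var}
\cT=\max_\gamma\av{\Phi(\tR,\gamma)},\qquad
\Phi(\tR,\gamma)=\frac{(\tR+\gamma)^2a_0-\gamma^2}{\tR}.
\end{equation}

\subsection{Constant relaxation time}

We use units in which $p=1$, so that $\tR=y$. Write $t(y)=\cT_{\rm RTA}$ and $\vartheta=\arctan y$. Then $1/t=1/\vartheta-1/y$, and
\begin{equation}
\left(\frac1t\right)'=\frac{1}{y^2}\left(1-\frac{\sin^2\vartheta}{\vartheta^2}\right)>0,\qquad
\left(\frac{1}{yt}\right)'=-\frac{1}{y^3}\left(\frac{\sin^2\vartheta}{\vartheta^2}+\frac{\tan\vartheta}{\vartheta}-2\right)<0 .
\end{equation}
The second sign is Wilker's inequality, which states that the bracket is positive for $0<\vartheta<\pi/2$~\cite{Wilker}. Thus $t$ decreases to $\pi/2$ as $y\to\infty$, while $yt$ increases from the value $3$ at $y=0$. This proves the first inequality in Eq.~\eqref{bounds}.

\subsection{Sharp lower bound}

The function $\Phi$ is not convex in $y$, so Jensen's inequality does not apply. We show instead that it lies above one particular tangent. Set
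\begin{equation}
y_0=\bar\tau,\qquad \gamma=t(y_0),\qquad \lambda=t'(y_0),\qquad \kappa=\gamma-\lambda y_0 .
\end{equation}
The previous subsection gives $\lambda<0$ and $\gamma+\lambda y_0>0$. We claim that
\begin{equation}\label{tangent}
\Phi(y,\gamma)\geq\gamma+\lambda\,(y-y_0)\qquad(y>0),
\end{equation}
with equality only at $y=y_0$.

The difference of the two sides is $(y+\gamma)^2W(y)/y^2$, where
\begin{equation}
W(y)=\arctan y-\frac{y\,(\gamma^2+\kappa y+\lambda y^2)}{(y+\gamma)^2}.
\end{equation}
Clearly $W(0)=0$. Equation~\eqref{var} for constant $\tR$ gives $\Phi(y,\gamma)\leq t(y)$, with equality at $y_0$. These two functions are therefore tangent at $y_0$, so $W(y_0)=W'(y_0)=0$. Differentiation gives $W'=y\,q(y)/[(1+y^2)(y+\gamma)^3]$, with
\begin{equation}
q(y)=2\gamma(\gamma+\lambda y_0)+(3\gamma-3\lambda\gamma-\gamma^3)\,y+(1-\lambda-2\kappa\gamma+\gamma^2)\,y^2-3\lambda\gamma\,y^3-\lambda y^4 .
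\end{equation}
The constant, cubic and quartic coefficients are positive. Whatever the signs of the other two, there are at most two sign changes. By Descartes' rule, $q$ has at most two positive roots, counted with multiplicity.

One root is $y_0$. By Rolle's theorem, another root $y_1$ lies in $(0,y_0)$. Both are therefore simple. Hence $W$ rises from zero on $(0,y_1)$, falls back to zero on $(y_1,y_0)$, and rises for $y>y_0$. This proves Eq.~\eqref{tangent}.

Averaging Eq.~\eqref{tangent} and using Eq.~\eqref{var} gives $\cT\geq t(\bar\tau)$. Equality requires $\tR=\bar\tau$ for almost all momenta of both species.

\subsection{Upper bound}

Completing the square in $j$ shows that
\begin{equation}
\Phi(\tR,\gamma)=\int_{-1}^1\frac{dz}{2}\,\min_{j}\left[\frac{j^2}{\tR}+\tR(1-pzj)^2+2\gamma\,(1-pzj)\right].
\end{equation}
We insert the trial value $j=3z\tR/(p\bar\tau)$. Then $\av{1-pzj}=0$, and the dependence on $\gamma$ disappears. It follows that
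\begin{equation}
\cT\leq\frac{3}{p^2\bar\tau}+\av{\tR\left(1-3z^2\tR/\bar\tau\right)^2}=\frac{1}{Dp^2}+\tau_2 .
\end{equation}

\subsection{Fixed shear viscosity}

Let $d_g=2(N_c^2-1)$ and $d_q=4N_cN_f$ be the degeneracies. From Eq.~\eqref{df},
\begin{equation}
\eta=\frac1{15}\sum_{g,q}d_{g,q}\int\!\frac{d^3k}{(2\pi)^3}\,k^2w\,\tR,\qquad
sT=\frac13\sum_{g,q}d_{g,q}\int\!\frac{d^3k}{(2\pi)^3}\,k^2w .
\end{equation}
Thus $\tau_\eta$ and $\bar\tau$ are averages of $\tR$ with two different weights. Their ratio is proportional to
\begin{equation}
k^2\,\frac{d_g+d_qY}{C_g+C_qY},\qquad Y=\frac{w_q}{w_g}=\tanh^2\frac{k}{2T}.
\end{equation}
This increases with $k$, because $d_q/C_q=2N_c>d_g/C_g$. Two nondecreasing functions of $k$ have nonnegative covariance. Hence $\tau_\eta\geq\bar\tau$ for nondecreasing $\tR$.

\subsection{General collision operators}

Write $F=w\phi$, and replace the ERTA kernel by any isotropic, parity-invariant linear operator $C$ acting on $\phi$. Assume that $C$ is symmetric and nonnegative with respect to $\av{\cdot}$, with the constants as its only zero modes. The derivation of Eq.~\eqref{Pi} and the fluctuation-dissipation relation then give Eq.~\eqref{ImV0} with $\cT=\av{(C+ipz)^{-1}1}$.

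Eliminating the parity-odd part of the solution gives $\cT=\av{\mathcal K^{-1}1}$, where $\mathcal K=C+p^2zC^{-1}z$ is positive on parity-even functions. By the Cauchy--Schwarz inequality,
\begin{equation}
\cT\geq\frac{1}{\av{\mathcal K1}}=\frac{1}{Dp^2},
\end{equation}
where $D=\av{zC^{-1}z}$ is the diffusion constant of $C$.

\section{Evaluation of the integrals}\label{C}

For the power law~\eqref{power}, the standard Bose and Fermi integrals give
\begin{subequations}\label{moments}
\begin{align}
\av{\tR^n}&=t_{\rm R}^n\,\frac{M_{n\ell}}{M_0},&
M_\ell&=\left[N_c+N_f\left(1-2^{-\ell-1}\right)\right]\Gamma(\ell+3)\,\zeta(\ell+2),\\
\tau_\eta&=t_{\rm R}\,\frac{M^\eta_\ell}{M^\eta_0},&
M^\eta_\ell&=\left[d_g+d_q\left(1-2^{-\ell-3}\right)\right]\Gamma(\ell+5)\,\zeta(\ell+4).
\end{align}
\end{subequations}
The combination $M_\ell$ is the one found in Ref.~\cite{SBGK}. Note that $m_D^2\bar\tau=g_s^2T^2t_{\rm R}M_\ell/\pi^2$.

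For the $1s$ state, the expectation value of $1-j_0(pr)$ is $p^2(p^2+2b^2)/(p^2+b^2)^2$. Equations~\eqref{G1s} follow from
\begin{equation}
\int_0^\infty\!\frac{dp\;\{1,\,p^2,\,p^4,\,p^6\}}{(p^2+m_D^2)^2(p^2+b^2)^2}
=\frac{\pi}{4(m_D+b)^3}\left\{\frac{\Delta}{m_D^3b^3},\ \frac{1}{m_Db},\ 1,\ \Delta\right\},
\end{equation}
where $\Delta=m_D^2+3m_Db+b^2$. The limit $b\to0$ at $\sigma=0$ gives Eq.~\eqref{plateau}.

For the quadrupole we need
\begin{equation}
\int_0^\infty\!\frac{dp\;j_2(pr)}{(p^2+m_D^2)^n}=\frac{\pi\,g_n(x)}{4m_D^{2n}r},\qquad
g_n(x)=1-\frac{6n-e^{-x}Q_n(x)}{x^2}.
\end{equation}
The case $n=1$ follows from the residues at $p=0$ and $p=im_D$. The others follow by differentiation with respect to $m_D^2$. The polynomials are
\begin{subequations}
\begin{align}
Q_1&=6+6x+2x^2,\\
Q_2&=12+12x+5x^2+x^3,\\
Q_3&=18+18x+8x^2+2x^3+\tfrac14x^4,\\
Q_4&=24+24x+11x^2+3x^3+\tfrac12x^4+\tfrac1{24}x^5 .
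\end{align}
\end{subequations}
The string term reduces to these integrals by partial fractions, together with $\int_0^\infty dp\,j_2(pr)/p^2=\pi r/16$. This gives Eq.~\eqref{V2diff}, in which $\mathcal G_n$ is a positive multiple of $\int_0^\infty dp\,\cU\,G_0^n\,j_2(pr)$.

Finally, $\cU G_0^n$ is a superposition of Gaussians $e^{-sp^2}$ with positive weights, and
\begin{equation}
\int_0^\infty dp\,e^{-sp^2}j_2(pr)=\frac{\sqrt\pi\,r^2}{60\,s^{3/2}}\;{}_1F_1\!\left(\frac32;\frac72;-\frac{r^2}{4s}\right).
\end{equation}
The right-hand side is positive by Euler's integral representation. Hence $\mathcal G_n>0$ for $r>0$.

\begin{thebibliography}{99}
\bibitem{Matsui} T.~Matsui and H.~Satz, Phys. Lett. B \textbf{178}, 416 (1986).
\bibitem{Karsch} F.~Karsch, M.~T.~Mehr and H.~Satz, Z. Phys. C \textbf{37}, 617 (1988).
\bibitem{Laine} M.~Laine, O.~Philipsen, P.~Romatschke and M.~Tassler, JHEP \textbf{03}, 054 (2007).
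\bibitem{Beraudo} A.~Beraudo, J.-P.~Blaizot and C.~Ratti, Nucl. Phys. A \textbf{806}, 312 (2008).
\bibitem{DGS1} A.~Dumitru, Y.~Guo and M.~Strickland, Phys. Lett. B \textbf{662}, 37 (2008).
\bibitem{DGS2} A.~Dumitru, Y.~Guo and M.~Strickland, Phys. Rev. D \textbf{79}, 114003 (2009).
\bibitem{BLV} Y.~Burnier, M.~Laine and M.~Veps\"al\"ainen, Phys. Lett. B \textbf{678}, 86 (2009).
\bibitem{Nopoush} M.~Nopoush, Y.~Guo and M.~Strickland, arXiv:1706.08091.
\bibitem{CKM} M.~E.~Carrington, G.~Kunstatter and A.~Mukherjee, arXiv:2405.05622.
\bibitem{Du} Q.~Du, A.~Dumitru, Y.~Guo and M.~Strickland, JHEP \textbf{01}, 123 (2017).
\bibitem{Thakur2} L.~Thakur, N.~Haque and Y.~Hirono, JHEP \textbf{06}, 071 (2020).
\bibitem{YuLin} P.~Yu and S.~Lin, arXiv:2611.39481.
\bibitem{CFPT} M.~E.~Carrington, T.~Fugleberg, D.~Pickering and M.~H.~Thoma, Can. J. Phys. \textbf{82}, 671 (2004).
\bibitem{DTH} M.~Debnath, L.~Thakur and N.~Haque, arXiv:2504.02802.
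\bibitem{Haque} N.~Haque, arXiv:2609.15505.
\bibitem{Dusling} K.~Dusling, G.~D.~Moore and D.~Teaney, Phys. Rev. C \textbf{81}, 034907 (2010).
\bibitem{Rocha} G.~S.~Rocha, G.~S.~Denicol and J.~Noronha, Phys. Rev. Lett. \textbf{127}, 042301 (2021).
\bibitem{Dash} D.~Dash, S.~Bhadury, S.~Jaiswal and A.~Jaiswal, Phys. Lett. B \textbf{831}, 137202 (2022).
\bibitem{SBGK} S.~K.~Singh, S.~Bhadury, R.~Ghosh and M.~Kurian, arXiv:2508.09108.
\bibitem{Thakur1} L.~Thakur, U.~Kakade and B.~K.~Patra, Phys. Rev. D \textbf{89}, 094020 (2014).
\bibitem{Kogan} Sh.~M.~Kogan and A.~Ya.~Shul'man, Sov. Phys. JETP \textbf{29}, 467 (1969).
\bibitem{Bixon} M.~Bixon and R.~Zwanzig, Phys. Rev. \textbf{187}, 267 (1969).
\bibitem{Litim} D.~F.~Litim and C.~Manuel, Phys. Rept. \textbf{364}, 451 (2002).
\bibitem{Mermin} N.~D.~Mermin, Phys. Rev. B \textbf{1}, 2362 (1970).
\bibitem{KW} A.~Kurkela and U.~A.~Wiedemann, Eur. Phys. J. C \textbf{79}, 776 (2019).
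\bibitem{Brants} R.~Brants, arXiv:2409.09022.
\bibitem{Stenflo} L.~Stenflo, M.~Y.~Yu and P.~K.~Shukla, Phys. Fluids \textbf{16}, 450 (1973).
\bibitem{Russel} W.~B.~Russel, J. Fluid Mech. \textbf{85}, 673 (1978).
\bibitem{Adar} R.~M.~Adar, Y.~Uematsu, S.~Komura and D.~Andelman, Phys. Rev. E \textbf{98}, 032604 (2018).
\bibitem{Selikhov} A.~V.~Selikhov and M.~Gyulassy, Phys. Lett. B \textbf{316}, 373 (1993).
\bibitem{Bodeker} D.~B\"odeker, Phys. Lett. B \textbf{426}, 351 (1998).
\bibitem{Wilker} J.~B.~Wilker, Amer. Math. Monthly \textbf{96}, 55 (1989), Problem E3306; solution by J.~S.~Sumner, A.~A.~Jagers, M.~Vowe and J.~Anglesio, ibid. \textbf{98}, 264 (1991).
\end{thebibliography}

\end{document}
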